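\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[a4paper, margin=1.2in]{geometry}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\GB}{\mathsf{GB}}
\newcommand{\GBC}{\mathsf{GBC}}
\newcommand{\Hull}{\operatorname{Hull}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\vx}{\mathsf{x}}
\newcommand{\vy}{\mathsf{y}}
\newcommand{\res}{{\restriction}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{claim*}{Claim}
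\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The forcing theorem, and turning ultrapowers into ground models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that class forcing can undo ultrapowers. If $\kappa$ is inaccessible, then $V_\kappa$ is a generic extension of each of its ultrapowers by a countably complete ultrafilter in $V_\kappa$, for a tame notion of class forcing over a suitable model of G\"odel-Bernays set theory. Hence Woodin's form of the Kunen inconsistency, by which no set forcing extension embeds nontrivially into its ground model, fails for class forcing. We then determine all elementary embeddings of $V_\kappa$ that map a class forcing extension to its ground model. The answer is the same whether one asks for tameness or only for the forcing theorem. Among the extender embeddings, it consists exactly of those that are given by a single ultrafilter.
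\end{abstract}

\maketitle

\section{Introduction}

Holy, Krapf and Schlicht \cite{HKS} isolated several properties of notions of class forcing that imply the forcing theorem, and studied how much regularity they impose on generic extensions. Under their set reduction property, every new set is set-generic over the ground model. Pretameness allows for more, as Jensen's coding theorem shows, and it is a basic problem to find out how much more: over which of its inner models is the universe generic, for a class forcing that satisfies the forcing theorem? The classical positive results are the theorems of Vop\v{e}nka and of Bukovsk\'y \cite{Buk} and Friedman's theorem on the stable core \cite{stable}. All of them use forcing notions with a chain condition, so that every set is set-generic. In the other direction, Friedman \cite{genericity} used the forcing theorem to obtain a real that is not class-generic over $L$. Weaker notions of genericity were studied by Stanley \cite{Sta98,Sta03}.

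In this paper, we solve this problem for inner models that are given by elementary embeddings. For set forcing, the answer is a well-known strengthening of the Kunen inconsistency that is due to Woodin: there is no nontrivial elementary embedding $j\colon V[G]\to V$. Hamkins, Kirmayer and Perlmutter \cite{HKP} present this result, exclude embeddings $j\colon V\to V[G]$ as well, and extend both to models that are eventually correct about stationary sets. The class stationary tower shows that class forcing can add an embedding $j\colon V\to V[G]$ (see \cite{Larson}). We know of no earlier example of an embedding $j\colon V[G]\to V$. It turns out that every ultrapower is one.

\begin{theorem*}
Let $\kappa$ be inaccessible and let $j\colon V_\kappa\to M$ be an extender embedding. The following are equivalent.
\begin{enumerate}[label={\upshape(\alph*)}]
\item $j$ is the ultrapower embedding by a single ultrafilter.
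\item $V_\kappa$ is a generic extension of $M$ by a tame notion of class forcing.
\item $V_\kappa$ is a generic extension of $M$ by a notion of class forcing that satisfies the forcing theorem.
\end{enumerate}
\end{theorem*}

This is Corollary \ref{cor:extender}, a special case of a characterization for arbitrary elementary embeddings (Theorem \ref{thm:char}). For instance, $V_\kappa$ is generic over the $\alpha$-th iterated ultrapower by a normal measure if and only if $\alpha$ is finite. We also show that if there is a measurable cardinal below $\kappa$, then $V_\kappa$ is itself a nontrivial ultrapower of a tame class forcing extension of $V_\kappa$ (Corollary \ref{cor:undo}). As in \cite{HKS}, ground models are models of G\"odel-Bernays set theory, and in (b) and (c) we are free to choose the classes over $M$. Thus the forcing is an additional predicate, as it is for the stable core. We do not claim that it is definable over $\langle M,\in\rangle$.

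The positive direction comes from a general sufficient condition for an inner model to be a ground model (Theorem \ref{thm:ground}). The conditions of our forcing are infinitary propositional formulae, as in \cite{stable}. Which formulae count as consistent is decided generically, by means of hidden promises. These are controlled by a retagging lemma in the style of Steel \cite{Steel}. We were also guided by the theorems of Reimann and Slaman \cite{RS} and of Anderson \cite{Anderson} that all but countably many reals are $n$-random for some continuous measure, and $n$-generic relative to some perfect tree. Their proofs use $\omega$ many iterated power sets by way of Borel determinacy. We use $\omega$ many power sets above $\kappa$ by way of a closure operation. The negative direction adapts the argument of Suzuki \cite{Suzuki} against definable embeddings, which is also used in \cite{HKP}.

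The next section fixes our setting, which follows \cite{ClassForcing} and \cite{HKS}.

\section{Basic Definitions and Notation}

We work in $\ZFC$, and $\kappa$ is a fixed inaccessible cardinal. We consider models $\MM=\langle M,\C\rangle$ of G\"odel-Bernays set theory $\GB$, where $M$ is transitive of height $\kappa$ and $\C$ is a collection of subsets of $M$. By $\GBC$ we mean $\GB$ with global choice. A \emph{notion of class forcing} for $\MM$ is a preorder $\PP\in\C$ with a distinguished largest element. A filter is \emph{generic} if it meets all dense subclasses of $\PP$ in $\C$. Names, class names, the extension $\langle M[G],\C[G]\rangle$ and the forcing theorem are defined as in \cite{HKS}. Our models are uncountable, so whenever we quantify over all generic filters, as in the definition of $\Vdash$, we do so in a set forcing extension of $V$ in which $\MM$ is countable.

\begin{fact}[{\cite[Theorem 4.3]{ClassForcing}}]\label{fact}
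If the forcing relation for $v_0=v_1$ belongs to $\C$, then $\PP$ satisfies the forcing theorem for all first-order formulae with class name parameters.
\end{fact}

In this case, the forcing relations are given by the usual recursion on formulae. Each of them is therefore definable over $M$, without set parameters, from $\PP$, the atomic forcing relations and the class names involved. Moreover, $\C[G]$ is closed under first-order definability over $M[G]$.

\begin{definition}[\cite{Fri00}]
$\PP$ is \emph{pretame} if for every $p\in\PP$ and every sequence $\langle D_i\mid i\in I\rangle\in\C$ of dense classes with $I\in M$, there are $q\leq p$ and $\langle d_i\mid i\in I\rangle\in M$ such that each $d_i\subseteq D_i$ is predense below $q$. It is \emph{tame} if it is pretame and forces the power set axiom.
\end{definition}

By a result of Stanley, pretame notions of forcing satisfy the forcing theorem (see \cite[Theorem 2.4]{pretameness}). We say that $V_\kappa$ is a \emph{generic extension of $M$ by $\PP$} if there are $\C$ and $G$ in $V$ such that $\langle M,\C\rangle\models\GB$, $\PP\in\C$, $G$ is $\PP$-generic over $\langle M,\C\rangle$ and $M[G]=V_\kappa$.

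Now let $j\colon V_\kappa\to M$ be an elementary embedding, where $M\subseteq V_\kappa$ is transitive. For $Z\subseteq M$, let
\[\Hull(Z)=\{j(f)(a)\mid f\in V_\kappa\text{ is a function and }a\in Z\cap\operatorname{dom}(j(f))\}.\]
Each set $\Hull(\{a\})$ is an elementary submodel of $M$ that contains $a$ and the range of $j$. We call $A\subseteq M$ \emph{amenable} if $A\cap V_\alpha\in M$ for all $\alpha<\kappa$, and we then write $A_\alpha=A\cap V_{j(\alpha)}$. Note that $A_\alpha\in j(V_{\alpha+1})$, and that the sets $\Hull(\{A_\alpha\})$ form an increasing chain. Their union is thus an elementary submodel of $M$.

\begin{definition}
\begin{enumerate}[label={\upshape(\arabic*)}]
\item $j$ is an \emph{ultrapower embedding} if $M=\Hull(\{a\})$ for some $a\in M$.
\item $j$ is an \emph{extender embedding} if $M=\Hull(j(V_\gamma))$ for some $\gamma<\kappa$.
\item $j$ is \emph{amenably generated} if $M=\Hull(\{A_\alpha\mid\alpha<\kappa\})$ for some amenable $A\subseteq M$.
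\end{enumerate}
\end{definition}

The embeddings in (1) are those given by countably complete ultrafilters in $V_\kappa$. Those in (2) are given by extenders in $V_\kappa$, so they are definable over $V_\kappa$ with parameters.

\begin{lemma}\label{lem:single}
An extender embedding is amenably generated if and only if it is an ultrapower embedding.
\end{lemma}
\begin{proof}
If $M=\Hull(\{a\})$, take $A=\{a\}$. Conversely, suppose that $A$ generates $j$ and that $M=\Hull(j(V_\gamma))$. Since $j(V_\gamma)$ has size less than $\kappa$, it is contained in $\Hull(\{A_\alpha\})$ for some $\alpha<\kappa$. Then $M=\Hull(\{A_\alpha\})$.
\end{proof}

\section{The Cohen Projection Property}\label{sec:cpp}

In this section, we introduce the property of inner models that will make them ground models. It concerns the forcing $(\kappa^{<\kappa})^N$ that adds a Cohen subset of $\kappa$ to an inner model $N$. This forcing need not be ${<}\kappa$-closed in $V$.

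\begin{definition}
An inner model $N$ of $\ZFC$ has the \emph{Cohen projection property} if in $V$ there are a ${<}\kappa$-closed partial order $\RR$ with largest element $1$ and a map $\pi\colon\RR\to(\kappa^{<\kappa})^N$ such that
\begin{enumerate}[label={\upshape(\arabic*)}]
\item $\pi(1)=\emptyset$,
\item if $r'\leq r$, then $\pi(r)\subseteq\pi(r')$, and
\item if $\pi(r)\subseteq s\in(\kappa^{<\kappa})^N$, then there is $r'\leq r$ with $s\subseteq\pi(r')$.
\end{enumerate}
\end{definition}

\begin{example}\label{ex:ultra}
Let $U$ be a countably complete ultrafilter on a set $I\in V_\kappa$. Then the ultrapower $N$ of $V$ by $U$ has the Cohen projection property. Let $\RR$ consist of all $f\colon I\to\kappa^{<\kappa}$, ordered by coordinatewise extension, and let $\pi(f)=[f]_U$. For (3), note that if $[f]_U\subseteq[g]_U$, then we may change $g$ on a set outside of $U$ so that it extends $f$ in every coordinate.
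\end{example}

\begin{lemma}\label{lem:cpp}
If $j\colon V_\kappa\to M$ is amenably generated, then $M=V_\kappa^N$ for an inner model $N$ with the Cohen projection property.
\end{lemma}
\begin{proof}
Let $A$ generate $j$. For $\alpha<\kappa$, the ultrafilter $U_\alpha=\{Z\subseteq V_{\alpha+1}\mid A_\alpha\in j(Z)\}$ is countably complete. If $\alpha\leq\beta$, then the map $z\mapsto z\cap V_\alpha$ projects $U_\beta$ to $U_\alpha$. So the ultrapowers of $V$ by the $U_\alpha$ form a linear system. Its direct limit is well-founded, because $\kappa$ has uncountable cofinality. Let $i\colon V\to N$ be the resulting embedding into a transitive class. Every function from $V_{\alpha+1}$ to $V_\kappa$ belongs to $V_\kappa$, so $[f]_{U_\alpha}\mapsto j(f)(A_\alpha)$ induces an isomorphism from $i(V_\kappa)$ onto $M$. Hence $i(V_\kappa)=M$. As $M$ has height $\kappa$, this means that $M=V_\kappa^N$.

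Let $\RR$ consist of all pairs $(\alpha,f)$ with $\alpha<\kappa$ and $f\colon V_{\alpha+1}\to\kappa^{<\kappa}$. Let $(\beta,g)\leq(\alpha,f)$ if $\beta\geq\alpha$ and $g(z)\supseteq f(z\cap V_\alpha)$ for all $z\subseteq V_\beta$. A descending sequence $\langle(\alpha_\xi,f_\xi)\mid\xi<\delta\rangle$ with $\delta<\kappa$ has the lower bound $(\beta,g)$, where $\beta=\sup_\xi\alpha_\xi$ and $g(z)=\bigcup_\xi f_\xi(z\cap V_{\alpha_\xi})$.

Let $\pi(\alpha,f)=j(f)(A_\alpha)$. Then (1) and (2) hold by elementarity. For (3), suppose that $s\supseteq\pi(\alpha,f)$, and write $s=j(g)(A_\beta)$ with $\beta\geq\alpha$ and $\operatorname{dom}(g)=V_{\beta+1}$. Let $g'(z)=g(z)$ if this is a sequence of ordinals extending $f(z\cap V_\alpha)$, and let $g'(z)=f(z\cap V_\alpha)$ otherwise. Then $(\beta,g')\leq(\alpha,f)$ and $\pi(\beta,g')=s$.
\end{proof}

\section{Hidden promises}\label{sec:promises}

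In this section and the next, $N$ is an inner model of $\ZFC$, $M=V_\kappa^N$, and ${\lhd}\in N$ is a well-order of $M$ of type $\kappa$. We define an auxiliary forcing $\QQ$ that adds a notion of class forcing for $M$. Its conditions contain promises, of which the added class forcing only shows a small part. We then prove that each first-order statement about that class forcing depends on a bounded amount of information about the promises.

Working in $N$, choose a sufficiently large regular cardinal $\theta$ and an elementary submodel of $H(\theta)$ of size $\kappa$ that is closed under ${<}\kappa$-sequences and contains $M\cup\{M,\lhd\}$. Let $H$ be its transitive collapse. Then $M=V_\kappa^H$ and ${\lhd}\in H$, and in $N$ the model $H$ has size $\kappa$ and is closed under ${<}\kappa$-sequences. Let $\lambda=\beth_\omega(\kappa)^H$. We also fix a set forcing extension $V^*$ of $V$ in which $H$ is countable.

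We consider infinitary propositional formulae, built from variables $\vx_\gamma$ and $\vy_\gamma$ for $\gamma<\kappa$ by negations and set-sized conjunctions and disjunctions. A pair $(x,y)$ of subsets of $\kappa$ is viewed as the assignment that makes $\vx_\gamma$ true iff $\gamma\in x$, and $\vy_\gamma$ true iff $\gamma\in y$.

\begin{definition}
Let $\alpha<\kappa$.
\begin{enumerate}[label={\upshape(\arabic*)}]
\item $\Sm$ is the set of formulae that belong to $M$, and $\Sm_\alpha$ consists of those in which no $\vy_\gamma$ with $\gamma\geq\alpha$ occurs. Thus $\Sm=\bigcup_{\alpha<\kappa}\Sm_\alpha$.
\item A \emph{term of length $\alpha$} is a sequence $t=\langle t_\gamma\mid\gamma<\alpha\rangle\in M$ of elements of $\Sm_0$. For $x\subseteq\kappa$, we let $t(x)=\{\gamma<\alpha\mid x\models t_\gamma\}$.
\item $\Omega_\alpha$ is the set of all pairs $(x,t(x))$, where $x\subseteq\kappa$ is in $V^*$ and $t$ is a term of length $\alpha$.
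\item $\A_\alpha$ is the family of all subsets of $\Omega_\alpha$ that are defined by a formula in $H(\lambda^+)^H$.
\end{enumerate}
\end{definition}

A formula in $H$ is satisfiable in $V^*$ if and only if $H$ believes that it is satisfiable after it has been collapsed to be countable. This follows from $\Sigma^1_1$-absoluteness between $V^*$ and the generic extensions of $H$ in $V^*$. Since $\Omega_\alpha$ is itself defined by a formula in $H$, the model $H$ can decide inclusions between elements of $\A_\alpha$, given formulae that define them. We may thus identify each element of $\A_\alpha$ with the set of its defining formulae in $H(\lambda^+)^H$, and treat $\A_\alpha$ as an element of $H$. It is a Boolean algebra that is closed under unions of those families in $H$ which have size at most $\lambda$ in $H$. All definitions in this section are carried out in $H$, except for those that mention a generic filter.

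\begin{notation}
Let $\alpha\leq\beta<\kappa$, and note that $\Omega_\alpha=\{(x,y)\in\Omega_\beta\mid y\subseteq\alpha\}$. For $b\subseteq\Omega_\alpha$ and $c\subseteq\Omega_\beta$, let
\[b^{\uparrow\beta}=\{(x,y)\in\Omega_\beta\mid(x,y\cap\alpha)\in b\}\quad\text{and}\quad c\res\alpha=\{(x,y\cap\alpha)\mid(x,y)\in c\}.\]
For a formula $\varphi$, we write $c\cap\varphi$ for the set of elements of $c$ that satisfy $\varphi$.
\end{notation}

\begin{definition}
Let $\B^0_\alpha=\{\Omega_\alpha\cap\varphi\mid\varphi\in\Sm_\alpha\}$. Let $\B^{k+1}_\alpha$ be the Boolean algebra of subsets of $\Omega_\alpha$ that is generated by the unions of those subfamilies of $\B^k_\alpha$ which belong to $H$. For $b,b'\in\A_\alpha$, we write $b\equiv_k b'$ if $b$ and $b'$ meet the same elements of $\B^k_\alpha$. The \emph{$k$-closure} of $b$ is
\[\cl_k(b)=\Omega_\alpha\setminus\bigcup\{Z\in\B^k_\alpha\mid Z\cap b=\emptyset\}.\]
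\end{definition}

By induction, $\B^k_\alpha$ has size at most $\beth_k(\kappa)$ in $H$, and $\B^k_\alpha\subseteq\B^{k+1}_\alpha\subseteq\A_\alpha$. Clearly $\cl_k(b)\in\B^{k+1}_\alpha$. Moreover, if $b\subseteq b'\subseteq\cl_k(b)$, then $b\equiv_k b'$.

\begin{lemma}\label{lem:levels}
Let $\alpha\leq\beta<\kappa$ and $k<\omega$.
\begin{enumerate}[label={\upshape(\arabic*)}]
\item If $Z\in\B^k_\alpha$, then $Z^{\uparrow\beta}\in\B^k_\beta$.
\item If $Z\in\B^k_\beta$, then $Z\cap\Omega_\alpha\in\B^k_\alpha$.
\item If $Z\in\B^k_\beta$, then $Z\res\alpha\in\B^{k+1}_\alpha$.
\end{enumerate}
The same holds with $\A_\alpha$ and $\A_\beta$ in place of these algebras.
\end{lemma}
\begin{proof}
For a term $t$ of length $\beta$, define $f_t\colon\Omega_\alpha\to\Omega_\beta$ by $f_t(x,y)=(x,t(x))$. Preimages under $f_t$, under the restriction map $\Omega_\beta\to\Omega_\alpha$ and under the inclusion $\Omega_\alpha\to\Omega_\beta$ are computed by substituting elements of $\Sm$ for variables. They commute with complements and unions, so they preserve each of our algebras. This yields (1) and (2). For (3), note that
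\[Z\res\alpha=\bigcup_t\big(f_t^{-1}[Z]\cap\{(x,y)\in\Omega_\alpha\mid y=t(x)\cap\alpha\}\big),\]
where $t$ ranges over the $\kappa$ many terms of length $\beta$, and that the second set in each intersection belongs to $\B^0_\alpha$.
\end{proof}

\begin{definition}
The conditions of $\QQ$ are the pairs $(\alpha,b)$ with $\alpha<\kappa$ and $\emptyset\neq b\in\A_\alpha$. We call $\alpha$ the \emph{length} and $b$ the \emph{promise} of such a condition. We let $(\beta,c)\leq(\alpha,b)$ if $\alpha\leq\beta$ and $b\subseteq c\subseteq b^{\uparrow\beta}$.
\end{definition}

Note that $(\beta,c)\leq(\alpha,b)$ implies $c\res\alpha=b$, and that every condition has extensions of all greater lengths. If $\langle(\alpha_i,b_i)\mid i<\delta\rangle\in N$ is descending and $\delta<\kappa$, then this sequence is in $H$. Letting $\alpha=\sup_i\alpha_i$, it has the lower bound
\[\Big(\alpha,\ \bigcap_{i<\delta}b_i^{\uparrow\alpha}\Big),\]
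which we call its \emph{canonical limit}. In particular, $\QQ$ is ${<}\kappa$-closed both in $H$ and in $N$.

\begin{definition}
The \emph{visible part} of $q=(\alpha,b)$ is $P_q=\{\varphi\in\Sm_\alpha\mid b\cap\varphi\neq\emptyset\}$. If $K$ is $\QQ$-generic over $H$, we let $P_K=\bigcup_{q\in K}P_q$ and $M_K=\langle M,\in,\lhd,P_K\rangle$. We let $\PP_K$ be the set $P_K$, preordered by letting $\varphi\leq\chi$ if $\varphi\wedge\neg\chi\notin P_K$.
\end{definition}

If $r\leq q=(\alpha,b)$, then $P_r\cap\Sm_\alpha=P_q$. Hence if $(\alpha,b)\in K$ and $\varphi,\chi\in\Sm_\alpha$, then
\begin{equation}\label{eq:visible}
\varphi\in P_K\iff b\cap\varphi\neq\emptyset,\qquad\text{and}\qquad\varphi\wedge\neg\chi\notin P_K\iff b\cap\varphi\subseteq b\cap\chi.
\end{equation}

We use Cohen's original forcing relation $\Vdash^*$ for statements about $M_K$. We consider first-order sentences in the language $\{\in,\lhd,\dot P\}$ with parameters from $M$, written with $\neg$, $\vee$ and $\exists$.
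\begin{itemize}
\item $q\Vdash^*a\in\dot P$ if $a\in P_q$, and $q$ forces any other atomic sentence if it is true.
\item $q\Vdash^*\psi_0\vee\psi_1$ if $q\Vdash^*\psi_0$ or $q\Vdash^*\psi_1$.
\item $q\Vdash^*\exists v\,\psi(v)$ if $q\Vdash^*\psi(a)$ for some $a\in M$.
\item $q\Vdash^*\neg\psi$ if there is no $r\leq q$ with $r\Vdash^*\psi$.
\end{itemize}
This relation is an element of $H$, and it persists to stronger conditions. By the usual induction, $M_K\models\psi$ if and only if some $q\in K$ forces $\psi$.

\begin{lemma}[Retagging]\label{lem:retag}
Suppose that $(\alpha,b)$ and $(\alpha,b')$ are conditions with $b\equiv_{k+2}b'$. Then for every $(\beta,c)\leq(\alpha,b)$, there is $(\beta,c')\leq(\alpha,b')$ with $c\equiv_k c'$.
\end{lemma}
\begin{proof}
Let $C=\cl_k(c)\in\B^{k+1}_\beta$ and $c'=C\cap(b')^{\uparrow\beta}$. By Lemma \ref{lem:levels}, the set $\Omega_\alpha\setminus C$ is in $\B^{k+1}_\alpha$. It is disjoint from $b$, because $b\subseteq c\subseteq C$, and hence it is disjoint from $b'$. Thus $b'\subseteq c'\subseteq(b')^{\uparrow\beta}$, so that $(\beta,c')$ is a condition below $(\alpha,b')$.

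Let $Z\in\B^k_\beta$. If $Z$ is disjoint from $c$, then it is disjoint from $C$, and hence from $c'$. If $Z$ meets $c$, then $(Z\cap C)\res\alpha$ meets $b$. This set is in $\B^{k+2}_\alpha$ by Lemma \ref{lem:levels}, so it meets $b'$ as well. This means that $Z$ meets $c'$.
\end{proof}

\begin{corollary}\label{cor:invariance}
Suppose that the sentence $\psi$ contains at most $n$ negation symbols, and that $(\alpha,b)$ and $(\alpha,b')$ are conditions with $b\equiv_{2n}b'$. Then $(\alpha,b)\Vdash^*\psi$ if and only if $(\alpha,b')\Vdash^*\psi$.
\end{corollary}
\begin{proof}
We use induction on $\psi$. The atomic case holds because $b\equiv_0b'$ implies that the two conditions have the same visible part. The cases of $\vee$ and $\exists$ are immediate, and the case of negation follows from Lemma \ref{lem:retag}.
\end{proof}

We now consider the assignments that can be extended so as to enter a given definable class of conditions.

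\begin{definition}
Let $q=(\alpha,b)\in\QQ$, and let $\psi(v)$ be a first-order formula with parameters from $M$. The \emph{entry set} of $\psi$ at $q$ is
\[E(q,\psi)=\bigcup\{(c\cap\varphi)\res\alpha\mid(\beta,c)\leq q,\ \varphi\in\Sm_\beta\text{ and }(\beta,c)\Vdash^*\psi(\varphi)\}.\]
\end{definition}

This union ranges over all possible promises, so there is no obvious reason why it should be simple enough to be used in a promise. That it is simple enough is the main point of the construction.

\begin{lemma}\label{lem:entry}
$E(q,\psi)\in\A_\alpha$.
\end{lemma}
\begin{proof}
Let $k$ be twice the number of negation symbols in $\psi(v)$. Suppose that $(\beta,c)\leq q$ forces $\psi(\varphi)$, and let $c'=\cl_k(c)\cap b^{\uparrow\beta}$. Then $c\subseteq c'\subseteq\cl_k(c)$, so $(\beta,c')\leq q$ and $c'\equiv_kc$. By Corollary \ref{cor:invariance}, $(\beta,c')$ forces $\psi(\varphi)$ too. Therefore the union does not change if we only use promises of the form $C\cap b^{\uparrow\beta}$ with $C\in\B^{k+1}_\beta$. What remains is a family in $H$ of size at most $\lambda$, and its members are in $\A_\alpha$ by Lemma \ref{lem:levels}.
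\end{proof}

Given $q=(\alpha,b)\in\QQ$ and $Z\in\A_\alpha$ with $Z\subseteq b$, let
\[q^Z=\big(\alpha+1,\ b\cup\{(x,y\cup\{\alpha\})\mid(x,y)\in Z\}\big).\]
This is an extension of $q$. It promises that $\vy_\alpha$ is only made true by assignments whose restriction to $\alpha$ lies in $Z$.

\begin{lemma}\label{lem:avoid}
Suppose that $Z\cap E(q,\psi)=\emptyset$ and that $K$ is $\QQ$-generic over $H$ with $q^Z\in K$. Then there is no $\varphi\in P_K$ with $\varphi\leq\vy_\alpha$ and $M_K\models\psi(\varphi)$.
\end{lemma}
\begin{proof}
Otherwise, there is $(\beta,c)\in K$ below $q^Z$ such that $\varphi\in\Sm_\beta$ and $(\beta,c)\Vdash^*\psi(\varphi)$. By \eqref{eq:visible}, there is some $(x,y)\in c\cap\varphi$, and $\alpha\in y$. Since $(\beta,c)\leq q^Z$, it follows that $(x,y\cap\alpha)\in Z$. But this pair is also in $E(q,\psi)$.
\end{proof}

\section{How to turn an inner model into a ground model}\label{sec:ground}

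We now show that $V_\kappa$ is a $\PP_K$-generic extension of $M$ for a suitable $K$, and that $\PP_K$ can be made tame. Let $\C_K$ denote the collection of subsets of $M$ that are definable over $M_K$ with parameters.

\begin{lemma}\label{lem:ft}
If $K$ is $\QQ$-generic over $H$, then $\langle M,\C_K\rangle\models\GBC$, and $\PP_K$ satisfies the forcing theorem over this model. The definitions of its forcing relations over $M_K$ do not depend on $K$.
\end{lemma}
\begin{proof}
Since $\QQ$ is ${<}\kappa$-closed in $H$, the cardinal $\kappa$ is inaccessible in $H[K]$ and $V_\kappa^{H[K]}=M$. As $M_K\in H[K]$, the first assertion follows.

Let $G$ be $\PP_K$-generic, and let $\Phi\in M$ be a subset of $\Sm$. By \eqref{eq:visible}, if $p\in P_K$, then either $p\wedge\neg\bigvee\Phi\in P_K$, or $p\wedge\varphi\in P_K$ for some $\varphi\in\Phi$. By genericity, it follows that $G$ contains exactly one of $\varphi$ and $\neg\varphi$ for every $\varphi\in\Sm$, that $\bigvee\Phi\in G$ iff $\Phi$ meets $G$, and that $\bigwedge\Phi\in G$ iff $\Phi\subseteq G$. By recursion on names, define the following elements of $\Sm$:
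\begin{align*}
\|\sigma\in\tau\|&=\bigvee_{\langle\rho,p\rangle\in\tau}\big(p\wedge\|\sigma=\rho\|\big),\\
\|\sigma=\tau\|&=\bigwedge_{\langle\rho,p\rangle\in\sigma}\big(\neg p\vee\|\rho\in\tau\|\big)\ \wedge\bigwedge_{\langle\rho,p\rangle\in\tau}\big(\neg p\vee\|\rho\in\sigma\|\big).
\end{align*}
By induction, $\sigma^G\in\tau^G$ iff $\|\sigma\in\tau\|\in G$, and $\sigma^G=\tau^G$ iff $\|\sigma=\tau\|\in G$. Thus $p$ forces $\sigma=\tau$ if and only if $p\wedge\neg\|\sigma=\tau\|\notin P_K$. Now apply Fact \ref{fact}.
\end{proof}

Call a set $X\subseteq\kappa$ in $V$ \emph{rich} if for every $\alpha<\kappa$ and every $w\subseteq\alpha$ in $V$, there is a term $t$ of length $\alpha$ with $w=t(X)$. For every $B\subseteq V_\kappa$, there is a rich set $X$ such that $B$ is definable over $\langle V_\kappa,\in,X\rangle$. Namely, use the even ordinals to list all bounded subsets of $\kappa$ in consecutive blocks, and use the odd ordinals to code a copy of $\langle V_\kappa,\in,B\rangle$ with domain $\kappa$.

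\begin{lemma}\label{lem:realize}
Suppose that $N$ has the Cohen projection property, that $X$ is rich, that $q=(\alpha,b)\in\QQ$ and that $(X,w)\in b$. Then there are $K$ and $G$ in $V$ such that
\begin{enumerate}[label={\upshape(\arabic*)}]
\item $K$ is $\QQ$-generic over $H$ and $q\in K$,
\item $G$ is $\PP_K$-generic over $\langle M,\C_K\rangle$,
\item $G\cap\Sm_\alpha=\{\varphi\in\Sm_\alpha\mid(X,w)\models\varphi\}$, and
\item $M[G]=V_\kappa$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\pi\colon\RR\to(\kappa^{<\kappa})^N$ witness the Cohen projection property. In $N$, the forcing $\QQ$ has size $\kappa$, so there is an order-preserving map $F\colon\kappa^{<\kappa}\to\QQ$ in $N$ with the following properties.
\begin{itemize}
\item $F(\emptyset)=q$.
\item The conditions $F(s^\frown\xi)$ for $\xi<\kappa$ are exactly the extensions of $F(s)$.
\item If $s$ has limit length, then $F(s)$ is the canonical limit of the values of $F$ on the proper initial segments of $s$.
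\end{itemize}

In $V$, we list in order type $\kappa$ all dense open subsets of $\QQ$ in $H$ and all formulae $\psi(v)$ with parameters from $M$. We construct a descending sequence $\langle r_i\mid i<\kappa\rangle$ in $\RR$ together with sets $w_i\in V$. Writing $s_i=\pi(r_i)$ and $q_i=F(s_i)=(\alpha_i,b_i)$, we maintain that
\[(X,w_i)\in b_i,\qquad\text{and}\qquad w_l\cap\alpha_i=w_i\text{ whenever }i\leq l.\]
Let $r_0=1$ and $w_0=w$. Given $r_i$ and $w_i$, we first choose $(\beta,c)\leq q_i$ and $w'$ with $(X,w')\in c$ and $w'\cap\alpha_i=w_i$. The choice depends on the $i$-th item of our list.

\smallskip\noindent\emph{Case 1: The item is a dense open set.} Choose $(\beta,c)\leq q_i$ in this set, and let $w'=w_i$.

\smallskip\noindent\emph{Case 2: The item is $\psi(v)$, and $(X,w_i)\in E(q_i,\psi)$.} Then we can choose $(\beta,c)$, $w'$ and $\varphi\in\Sm_\beta$ so that in addition $(X,w')\models\varphi$ and $(\beta,c)\Vdash^*\psi(\varphi)$. Note that $w'\in V$, as it is the value of a term at $X$.

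\smallskip\noindent\emph{Case 3: The item is $\psi(v)$, and $(X,w_i)\notin E(q_i,\psi)$.} By Lemma \ref{lem:entry}, the set $Z=b_i\setminus E(q_i,\psi)$ is in $\A_{\alpha_i}$. Let $(\beta,c)=q_i^Z$ and $w'=w_i\cup\{\alpha_i\}$.

\smallskip
In each case, pick $\xi$ with $F(s_i{}^\frown\xi)=(\beta,c)$ and $r_{i+1}\leq r_i$ with $s_i{}^\frown\xi\subseteq\pi(r_{i+1})$. Then $q_{i+1}\leq(\beta,c)$, so $c\subseteq b_{i+1}$, and we may let $w_{i+1}=w'$.

At a limit $\delta<\kappa$, let $r_\delta$ be a lower bound of the previous $r_i$, and let $w_\delta=\bigcup_{i<\delta}w_i$. The sequence $s=\bigcup_{i<\delta}s_i$ is an initial segment of $s_\delta$, so it belongs to $N$, and it has limit length. The condition $F(s)$ has length $\beta=\sup_{i<\delta}\alpha_i$ and promise $\bigcap_{i<\delta}b_i^{\uparrow\beta}$. Since $X$ is rich, $(X,w_\delta)\in\Omega_\beta$, and hence this pair lies in the promise of $F(s)$. As $q_\delta\leq F(s)$, it lies in $b_\delta$.

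Let $K$ be the filter generated by the $q_i$. It is generic over $H$ by Case 1, and in particular the $\alpha_i$ are unbounded in $\kappa$. Let $u=\bigcup_{i<\kappa}w_i$ and
\[G=\{\varphi\in\Sm\mid(X,u)\models\varphi\}.\]
Then (3) is clear, and $G$ is a filter on $\PP_K$ by \eqref{eq:visible}. Let $D\in\C_K$ be dense in $\PP_K$. Suppose that $D$ is defined by $\psi(v)$, and that this formula was treated at stage $i$. In Case 3, we would have $\vy_{\alpha_i}\in G\subseteq P_K$, and by Lemma \ref{lem:avoid} this condition would have no extension in $D$. So Case 2 applied, and the formula $\varphi$ chosen there is in $G\cap D$.

It remains to verify (4). Since $G\in V$, we have $M[G]\subseteq V_\kappa$. Given $a\in V_\kappa$, enumerate the transitive closure of $\{a\}$ as $\langle a_\xi\mid\xi<\nu\rangle$ so that $a_\eta\in a_\xi$ implies $\eta<\xi$. Using richness and a pairing function, we find a family $\langle\varphi_{\eta\xi}\mid\eta<\xi<\nu\rangle\in M$ of elements of $\Sm_0$ such that $X\models\varphi_{\eta\xi}$ iff $a_\eta\in a_\xi$. By recursion, define names in $M$ by
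\[\sigma_\xi=\{\langle\sigma_\eta,\varphi_{\eta\xi}\rangle\mid\eta<\xi\text{ and }\varphi_{\eta\xi}\in P_K\}.\]
Then $\sigma_\xi^G=a_\xi$ for all $\xi<\nu$, so $a\in M[G]$.
\end{proof}

The extension in Lemma \ref{lem:realize} satisfies $\ZFC$ relative to all of its classes, but other generic extensions by $\PP_K$ need not. One further promise rules them out. When we say that a sentence with a predicate for $M$ is forced, this predicate is interpreted by the ground model.

\begin{theorem}\label{thm:ground}
Suppose that $N$ has the Cohen projection property, and let $M=V_\kappa^N$. Let $B\subseteq V_\kappa$, and let $\chi$ be a sentence with parameters from $M$ that holds in $\langle V_\kappa,\in,M\rangle$.
\begin{enumerate}[label={\upshape(\arabic*)}]
\item There are a model $\langle M,\C\rangle$ of $\GBC$, a tame notion of forcing $\PP\in\C$ that forces $\chi$, and a $\PP$-generic filter $G\in V$ such that $M[G]=V_\kappa$ and $B\in\C[G]$.
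\item There is a model $\langle M,\C\rangle\in N$ of $\GBC$ with a tame notion of forcing $\PP\in\C$ that forces $\chi$.
\end{enumerate}
\end{theorem}
\begin{proof}
Choose a rich set $X$ from which $B$ is definable over $V_\kappa$. Let $\langle\chi_n\mid n<\omega\rangle\in M$ list $\chi$ and the axioms of $\ZFC$, including collection and separation, in the language with predicates for the ground model, for $\lhd$, for $P_K$ and for the generic filter. By Lemma \ref{lem:ft}, there are formulae $\psi_n(v)$ that express in every $M_K$ that $v$ is a condition of $\PP_K$ which forces $\neg\chi_n$. Let $q_0=(0,\Omega_0)$ and
\[Z=\Omega_0\setminus\bigcup_{n<\omega}E(q_0,\psi_n).\]
The sequence of these entry sets is definable in $H$, so $Z\in\A_0$ by Lemma \ref{lem:entry}.

\begin{claim*}
$(X,\emptyset)\in Z$.
\end{claim*}
\begin{proof}
Otherwise, there are $n$, $(\beta,c)\leq q_0$, $\varphi\in\Sm_\beta$ and $w$ such that $(X,w)\in c\cap\varphi$ and $(\beta,c)\Vdash^*\psi_n(\varphi)$. Apply Lemma \ref{lem:realize} to $(\beta,c)$ and $w$. We obtain $K$ and $G$ such that $\varphi\in G$ and $\varphi$ forces $\neg\chi_n$. Hence $\chi_n$ fails in $\langle V_\kappa,\in,M,\lhd,P_K,G\rangle$. But this structure satisfies $\chi$ by assumption, and it satisfies all other $\chi_n$ because it lies in $V$, where $\kappa$ is inaccessible.
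\end{proof}

Let $K$ be any filter that is $\QQ$-generic over $H$ and contains $q_0^Z$. Since $Z\neq\emptyset$, we have $\vy_0\in P_K$. By Lemma \ref{lem:avoid}, no extension of $\vy_0$ forces any $\neg\chi_n$, so $\vy_0$ forces every $\chi_n$. Let $\C=\C_K$, and let $\PP$ be the part of $\PP_K$ below $\vy_0$. Its generic extensions are those of $\PP_K$ by filters that contain $\vy_0$. In particular, $\PP$ forces $\chi$ and the power set axiom.

To see that $\PP$ is pretame, let $p\in\PP$, and let $\langle D_i\mid i\in I\rangle\in\C$ be a sequence of dense classes with $I\in M$. Let $G$ be generic with $p\in G$. By collection in the extension, there is $\alpha<\kappa$ such that $G$ meets $d_i=D_i\cap V_\alpha^M$ for every $i\in I$. Some $q\leq p$ forces this. Then $\langle d_i\mid i\in I\rangle\in M$, and every $d_i$ is predense below $q$.

For (1), obtain $K$ and $G$ by applying Lemma \ref{lem:realize} to $q_0^Z$ and $w=\{0\}$, which is possible by the claim. Then $\vy_0\in G$, so $G\cap\PP$ is $\PP$-generic and yields the extension $V_\kappa$. Moreover $X=\{\gamma\mid\vx_\gamma\in G\}$, so $B$ is a class of this extension. For (2), note that in $N$ the forcing $\QQ$ is ${<}\kappa$-closed and $H$ has size $\kappa$, so that we may choose $K\in N$.
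\end{proof}

\section{How not to turn an inner model into a ground model}\label{sec:rigid}

In this section, we derive a restriction on generic extensions from the forcing theorem alone. A generic extension cannot define a proper cofinal elementary submodel of the ground model, once the forcing relation is included as a predicate. To express elementarity by a single formula, we use the following notion.

\begin{definition}
Suppose that $\langle M,\in,A\rangle\models\ZFC$. A set $\Y\subseteq M$ is \emph{locally elementary} for $A$ if there are unboundedly many limit ordinals $\alpha\in\Y$ such that $\Y\cap V_\alpha^M$ is the domain of an elementary submodel of $\langle V_\alpha^M,\in,A\cap V_\alpha^M\rangle$.
\end{definition}

The next lemma is a variant of Gaifman's theorem on cofinal embeddings \cite{Gaifman}.

\begin{lemma}\label{lem:gaifman}
If $\Y$ is locally elementary for $A$, then it is the domain of an elementary submodel of $\langle M,\in,A\rangle$.
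\end{lemma}
\begin{proof}
We verify the Tarski-Vaught criterion. Suppose that $\psi(v,\vec a)$ has a witness in $M$, where $\vec a\in\Y$. Write $\psi$ as $Q_1v_1\cdots Q_nv_n\,\psi_0$ with $\psi_0$ quantifier-free. Choose $\beta_0\in\Y$ such that $V_{\beta_0}^M$ contains $\vec a$ and a witness. Using replacement in $\langle M,\in,A\rangle$, successively choose $\beta_i>\beta_{i-1}$ in $\Y$ so large that for all $v,v_1,\dots,v_{i-1}\in V_{\beta_{i-1}}^M$, the truth value of $Q_iv_i\cdots Q_nv_n\,\psi_0$ does not change when $v_i$ is restricted to $V_{\beta_i}^M$.

For $v\in V^M_{\beta_0}$, the formula $\psi(v,\vec a)$ is then equivalent to the formula in which each $v_i$ is restricted to $V^M_{\beta_i}$. The latter can be evaluated in $\langle V_\alpha^M,\in,A\cap V_\alpha^M\rangle$ for any limit $\alpha>\beta_n$, using parameters from $\Y$. By local elementarity, it has a witness in $\Y\cap V^M_{\beta_0}$.
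\end{proof}

\begin{lemma}\label{lem:rigid}
Suppose that $\langle M,\C\rangle\models\GB$ and $M\models\ZFC$. Let $\PP\in\C$ satisfy the forcing theorem, and let $\Gamma\in\C$ be a class name. Let $A\in\C$ be such that $\PP$, its atomic forcing relations and $\Gamma$ are definable over $\langle M,\in,A\rangle$ without parameters. If $G$ is $\PP$-generic, and $\Y\subseteq M$ is locally elementary for $A$ and definable with parameters over $\langle M[G],\in,M,A,\Gamma^G\rangle$, then $\Y=M$.
\end{lemma}
\begin{proof}
Suppose that $\Y$ is defined by $\varphi(v,z)$ with parameter $z$. Let $\vartheta(\mu)$ be the statement
\begin{quote}
for some $z$, the class $\{v\mid\varphi(v,z)\}$ is a subclass of $M$ that is locally elementary for $A$ and does not contain the ordinal $\mu$.
\end{quote}
The satisfaction relations of the structures $\langle V_\alpha^M,\in,A\cap V_\alpha^M\rangle$ are computed in $M$. Hence $\vartheta$ is given by one first-order formula that has this meaning in all generic extensions, whichever axioms they satisfy.

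Assume that $\Y$ omits an ordinal of $M$. By the truth lemma, there is a least $\mu$ such that some condition forces $\vartheta(\check\mu)$. This ordinal is definable over $\langle M,\in,A\rangle$ without parameters. Pass to a generic extension in which $\vartheta(\mu)$ holds, and let $\Y'$ witness this. By Lemma \ref{lem:gaifman}, $\Y'$ is elementary in $\langle M,\in,A\rangle$. So $\mu\in\Y'$, which is a contradiction.

Thus $\Y$ contains all ordinals of $M$. By elementarity, for each $\alpha<\kappa$ it contains a bijection from some ordinal onto $V_\alpha^M$. Hence $\Y=M$.
\end{proof}

\section{Embeddings into the ground model}\label{sec:char}

The results of the last two sections combine to give the following characterization.

\begin{theorem}\label{thm:char}
Let $j\colon V_\kappa\to M$ be elementary, where $M\subseteq V_\kappa$ is transitive. The following are equivalent.
\begin{enumerate}[label={\upshape(\alph*)}]
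\item $j$ is amenably generated.
\item There are a model $\langle M,\C\rangle$ of $\GBC$, a tame notion of forcing $\PP\in\C$ and a $\PP$-generic filter $G$ such that $M[G]=V_\kappa$ and $j\in\C[G]$.
\item There are a model $\langle M,\C\rangle$ of $\GB$, a notion of forcing $\PP\in\C$ that satisfies the forcing theorem and a $\PP$-generic filter $G$ such that $M[G]=V_\kappa$ and $j\in\C[G]$.
\end{enumerate}
\end{theorem}
\begin{proof}
That (a) implies (b) follows from Lemma \ref{lem:cpp} and Theorem \ref{thm:ground} with $B=j$. That (b) implies (c) is clear.

Assume (c), and let $j=\Gamma^G$. Let $A\in\C$ be a disjoint union of the classes that make up $\PP$, its atomic forcing relations and $\Gamma$. Then $A$ is amenable. The set
\[\Y=\Hull(\{A_\alpha\mid\alpha<\kappa\})\]
is an elementary submodel of $\langle M,\in\rangle$, and it is definable over $\langle V_\kappa,\in,M,A,j\rangle$. For every limit ordinal $\alpha<\kappa$, it contains $j(\alpha)$ and the structure $\langle V^M_{j(\alpha)},\in,A_\alpha\rangle$. Hence $\Y\cap V^M_{j(\alpha)}$ is elementary in that structure. So $\Y$ is locally elementary for $A$, and $\Y=M$ by Lemma \ref{lem:rigid}. This means that $A$ generates $j$.
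\end{proof}

An extender embedding is definable over $V_\kappa$, so for it the requirement $j\in\C[G]$ holds automatically. Together with Lemma \ref{lem:single}, this yields the theorem from the introduction.

\begin{corollary}\label{cor:extender}
If $j\colon V_\kappa\to M$ is an extender embedding, then the following are equivalent.
\begin{enumerate}[label={\upshape(\alph*)}]
\item $j$ is an ultrapower embedding.
\item $V_\kappa$ is a generic extension of $M$ by a tame notion of class forcing.
\item $V_\kappa$ is a generic extension of $M$ by a notion of class forcing that satisfies the forcing theorem.\hfill\qedsymbol
\end{enumerate}
\end{corollary}

\begin{example}
Let $U$ be a normal measure on $\mu<\kappa$, and for $\alpha<\kappa$ let $M_\alpha$ be the $\alpha$-th iterated ultrapower of $V_\kappa$ by $U$. The iteration maps are extender embeddings. If $\alpha$ is finite, then $M_\alpha$ is an ultrapower by a power of $U$, so $V_\kappa$ is a tame generic extension of $M_\alpha$. If $\alpha$ is infinite, then $M_\alpha$ does not contain the sequence of the first $\omega$ critical points, whereas ultrapowers are closed under $\omega$-sequences. So in this case, $V_\kappa$ is not a generic extension of $M_\alpha$ by any forcing that satisfies the forcing theorem.
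\end{example}

\begin{example}
Ultrapowers by supercompactness measures in $V_\kappa$ satisfy (a). On the other hand, suppose that $j\colon V_\kappa\to M$ has critical point $\mu$, that $M=\Hull(j(V_\mu))$ and that $V_{\mu+2}\subseteq M$. Then (a) fails, for otherwise $j$ would be the ultrapower by an ultrafilter on $V_\mu$ that belongs to its own ultrapower.
\end{example}

By elementarity, we can also start from the given universe and run an ultrapower backwards.

\begin{corollary}\label{cor:undo}
Let $U\in V_\kappa$ be a countably complete ultrafilter. Then there is a model $\langle V_\kappa,\C\rangle$ of $\GBC$ with a tame notion of forcing $\PP\in\C$ that forces the following: there is a countably complete ultrafilter $\bar U$ such that the ultrapower by $\bar U$ is the ground model, and the ultrapower embedding maps $\bar U$ to $U$.
\end{corollary}
\begin{proof}
Let $i\colon V\to N$ be the ultrapower by $U$, and let $M=V_\kappa^N$. The statement to be forced, with $i(U)$ in place of $U$, holds in $\langle V_\kappa,\in,M\rangle$, as witnessed by $\bar U=U$. By Example \ref{ex:ultra} and Theorem \ref{thm:ground}(2), the corollary holds in $N$ for $\kappa$ and $i(U)$. Since $i(\kappa)=\kappa$, it holds in $V$ for $\kappa$ and $U$.
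\end{proof}

Passing to a countable elementary submodel, we arrive at the setting of \cite{HKS}.

\begin{corollary}
If there is an inaccessible cardinal above a measurable cardinal, then there are a countable transitive model $\langle M,\C\rangle$ of $\GBC$ and a tame notion of forcing $\PP\in\C$ such that for every $\PP$-generic filter $G$, there is a nontrivial elementary embedding $j\colon M[G]\to M$ that is definable over $M[G]$ with parameters.\hfill\qedsymbol
\end{corollary}

\begin{remark}
Let $j\colon V_\kappa\to M$ be the ultrapower by a nonprincipal ultrafilter $U$ on an infinite cardinal $\nu$. Then the forcing in Corollary \ref{cor:extender} cannot have the set reduction property of \cite{HKS}. Otherwise, there would be a set forcing extension $M[g]\subseteq V_\kappa$ that contains $U$ and all functions from $\nu$ to $j(\nu)$. Every set of $\nu$ many ordinals is covered by a set of size at most $j(\nu)$ in $M$, so $M[g]$ would contain all functions from $\nu$ to $\kappa$. It could then compute $j$ on the ordinals, and recover each bounded $x\subseteq\kappa$ from $j(x)\in M$. Thus $M[g]=V_\kappa$, contradicting Woodin's theorem.
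\end{remark}

\section{Open Questions}

Our notions of forcing are added to the ground model as predicates. By Lemma \ref{lem:rigid}, applied to the range of $j$, they cannot be defined over $\langle M,\in\rangle$, together with their forcing relations, from parameters in that range when $j$ is nontrivial. This leaves room for other parameters.

\begin{question}
Can a model of $\ZFC$ be a generic extension of one of its nontrivial ultrapowers $M$ by a tame notion of forcing that is definable over $\langle M,\in\rangle$ with parameters?
\end{question}

The construction depends on the classes of the ground model being unable to recover the hidden promises uniformly.

\begin{question}
Can the ground model in Corollary \ref{cor:extender}(b) be a model of Kelley-Morse set theory when $j$ is nontrivial?
\end{question}

Finally, we used $\omega$ many power sets above the height of the ground model.

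\begin{question}
Is every countable transitive model of $\ZFC$ a tame generic extension of each of its ultrapowers by a measure in that model?
\end{question}

\end{document}
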